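\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the propagation of regularity]{A short proof of the propagation of regularity and decay for the $k$-generalized Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaza, Linares and Ponce proved that if a datum $u_0\in H^s(\R)$, $s>3/4$, for the $k$-generalized KdV equation is of class $H^l$ on one right half-line, then at positive times the solution is of class $H^l$ on every right half-line. We give a short proof which treats all $k$ and $l$ at once. A pointwise bound by the one-sided maximal function yields an energy inequality which is linear in the weighted norms, and the theorem follows from one application of Gronwall's lemma. The same inequality gives their theorem on one-sided polynomial decay.
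\end{abstract}

\maketitle

\section{Introduction}

This note is about real solutions of the initial value problem (IVP) for the $k$-generalized Korteweg-de Vries equation,
\begin{equation}\label{gkdv}
\begin{cases}
\partial_t u+\partial_x^3u+u^k\,\partial_x u=0, \qquad x,t\in\R,\;\;k\in \Z^{+},\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Our purpose is to give simpler proofs of the two theorems of Isaza, Linares and Ponce \cite{ILP} on data which are regular, or which decay, on a right half-line.

The method behind these results is due to Kato \cite{Kato}. He observed that the energy identity for \eqref{gkdv} with an increasing weight contains a term of good sign with one extra derivative. From this he obtained the local smoothing effect, and he also showed that exponential decay of the datum on the right makes the solution smooth for $t>0$. Polynomial decay gives a finite gain of derivatives, see Kruzhkov and Faminskii \cite{KF} and Craig, Kappeler and Strauss \cite{CKS}.

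The solutions considered in \cite{ILP} are those constructed by the contraction argument of Kenig, Ponce and Vega \cite{KPV}; the uniqueness class is written out in \cite[Theorem D]{ILP}. We need only the following part of this local theory, all of which is also used in \cite{ILP}. The numbers $k\in\Z^+$ and $s>3/4$ are fixed throughout, and constants may depend on them.

\begin{TA}[\cite{KPV}]
For each $r>0$ there is $T=T(r)>0$ such that the IVP \eqref{gkdv} is well posed on $[0,T]$ for data in the ball $\|u_0\|_{H^s}\le r$. For these data:
\begin{enumerate}
\item[(i)] $\sup_{0\le t\le T}\|u(t)\|_{H^s}+\|\partial_xu\|_{L^4([0,T]:L^\infty(\R))}\le c(r)$;
\item[(ii)] the map $u_0\mapsto u$ is continuous from $H^s(\R)$ to $C([0,T]:H^s(\R))$;
\item[(iii)] if $u_0\in H^\infty(\R)$, then $u\in C([0,T]:H^\infty(\R))$.
\end{enumerate}
\end{TA}

From now on $u$ and $T$ are given by Theorem A with $r=\|u_0\|_{H^s}$. We first state the main theorem of \cite{ILP}, in the slightly more precise form that our proof gives.

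\begin{theorem}\label{t1}
Let $u_0\in H^s(\R)$, and suppose that $\partial_x^lu_0\in L^2((x_0,\infty))$ for some $l\in\Z^+$ and $x_0\in\R$. Then for $v\ge0$, $R>\epsilon>0$ and $j=0,\dots,l$,
\begin{equation}\label{reg}
\begin{split}
\sup_{0\le t\le T}\int_{x_0+\epsilon-vt}^{\infty}(\partial_x^ju)^2\,dx
&+\int_0^T\!\!\int_{x_0+\epsilon-vt}^{x_0+R-vt}(\partial_x^{j+1}u)^2\,dxdt\\
&\le c\,\big(\|u_0\|_2^2+\|\partial_x^lu_0\|_{L^2((x_0,\infty))}^2\big),
\end{split}
\end{equation}
where $c=c(l;\|u_0\|_{H^s};v;\epsilon;R;T)$.
\end{theorem}

Taking $R=2\epsilon$ gives a bound for the first term which does not involve $R$. Taking $v$ large shows that $u(\cdot,t)\in H^l((a,\infty))$ for every $a\in\R$ and $t\in(0,T]$.

The second theorem converts decay into regularity. We write $x_+=\max\{x,0\}$.

\begin{theorem}\label{t2}
Let $u_0\in H^s(\R)$, and suppose that $x^{n/2}u_0\in L^2((0,\infty))$ for some $n\in\Z^+$. Then for all real $a<b$ and $m=0,\dots,n$,
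\begin{equation}\label{dec}
\begin{split}
\sup_{0<t\le T}\,t^m\!\int_a^{\infty}(\partial_x^mu)^2(1+x_+)^{n-m}\,dx
&+\int_0^T\!\!\int_a^b t^m(\partial_x^{m+1}u)^2\,dxdt\\
&\le c\int_{\R}u_0^2\,(1+x_+)^n\,dx,
\end{split}
\end{equation}
where $c=c(n;\|u_0\|_{H^s};a;b;T)$.
\end{theorem}

This contains \cite[Theorem 1.2]{ILP}. The persistence of decay stated there is the case $m=0$, $a=0$. The gain of regularity follows by taking $a=-vT$, $b=R$ and restricting to $t\ge\delta>0$.

\medskip
\noindent\underline{Remarks:} (a) Most of the work in the earlier proofs goes into the nonlinear term. In \cite{ILP} the products given by Leibniz' rule are estimated separately, using an induction hypothesis with wider cut-off functions. The orders $l=1,2,3$ and $l\ge4$ are distinguished, and further terms appear when $k\ge2$. The decay theorem needs a second induction, in two indices, in which the nonlinear term is estimated again. Kenig, Linares, Ponce and Vega \cite{KLPV} reach fractional $l$ by splitting $u$ with a partition of unity and applying the Kato-Ponce estimates \cite{KP} and pseudo-differential calculus. The recent general theorem of Garz\'on and Ria\~no \cite{GR} relies on similar tools. For other models see \cite{LPS}, \cite{Shan} and the references in \cite{GR}.

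(b) Here the nonlinear term is estimated once, in Lemma \ref{l1}. Apart from the factor $\|u\|_\infty^{k-1}\|\partial_xu\|_\infty$, the commutator $[\partial_x^j,u^k]\partial_xu$ at a point $x$ is controlled by averages of $|\partial_x^ju|$ \emph{to the right of} $x$. A nondecreasing weight can be moved inside such averages at no cost, even if it vanishes on a half-line. So the commutator is bounded by the very energy which is being estimated, and neither intermediate derivatives nor a second cut-off function appear. The sharp local smoothing estimate of \cite{KPV}, which starts the induction in \cite{ILP}, is not needed either. Our argument is limited to integer orders, as are the theorems of \cite{ILP}.

(c) Several ingredients are borrowed. The energy identity is Kato's. The moving weight, and the use of the smoothing term of order $j$ to control the linear errors of order $j+1$, come from \cite{ILP}. Powers of a single cut-off function are a familiar device in interior regularity theory. Without a weight, \eqref{weighted} below is a classical estimate of Moser type \cite{Moser}. Its proof here is a one-sided version of the pointwise interpolation inequalities of Ka\l amajska \cite{Kal} and Maz'ya and Shaposhnikova \cite{MS}, with the scale chosen in the manner of Hedberg \cite{Hed}. Monotone weights are the simplest examples of Sawyer's one-sided weights \cite{Saw}. Our contribution is to combine these tools so that the case analysis in (a) disappears.

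\medskip
Section 2 contains the commutator estimate and the energy inequality. Theorems \ref{t1} and \ref{t2} are deduced in Sections 3 and 4, each by a choice of weights.

\section{Preliminaries}

By a \emph{weight} we mean a smooth nondecreasing function $w\ge0$ on $\R$ which is bounded together with all its derivatives. Let
\[
M\phi(x)=\sup_{h>0}\frac1h\int_x^{x+h}|\phi(y)|\,dy .
\]
The Hardy-Littlewood maximal theorem \cite{HL} states that $\|M\phi\|_2\le c\|\phi\|_2$. If $w$ is a weight, then $\sqrt w\,M\phi\le M(\sqrt w\,\phi)$ pointwise, because $w(x)\le w(y)$ for $y\ge x$. Hence, with the same absolute constant,
\begin{equation}\label{max}
\|\sqrt w\,M\phi\|_2\le c\,\|\sqrt w\,\phi\|_2 .
\end{equation}

\begin{lemma}\label{l1}
For $f\in H^\infty(\R)$ and $j\ge0$ let $Q_j(f)=(f^kf')^{(j)}-f^kf^{(j+1)}$. Then
\begin{equation}\label{point}
|Q_j(f)(x)|\le c_j\,\|f\|_\infty^{k-1}\,\|f'\|_\infty\,Mf^{(j)}(x),\qquad x\in\R .
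\end{equation}
Consequently, for every weight $w$, and with a constant independent of $w$,
\begin{equation}\label{weighted}
\|\sqrt w\,Q_j(f)\|_2\le c_j\,\|f\|_\infty^{k-1}\,\|f'\|_\infty\,\|\sqrt w\,f^{(j)}\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{max} it is enough to prove \eqref{point}. Fix $x$ and put
\[
A=\|f\|_\infty,\qquad B=\|f'\|_\infty,\qquad H=Mf^{(j)}(x)\ge|f^{(j)}(x)| .
\]
Since $Q_0(f)=0$ and $Q_1(f)=kf^{k-1}(f')^2$, we may assume $j\ge2$. We may also assume $H>0$, for otherwise $f$ is a polynomial on $[x,\infty)$ and therefore vanishes there. Choose $h>0$ so that
\[
\lambda:=h^jH=\min\{A,Bh\},
\]
namely $h=\min\{(A/H)^{1/j},(B/H)^{1/(j-1)}\}$. For $0\le\theta\le1$, Taylor's formula gives
\[
\Big|\sum_{i=1}^{j-1}\frac{h^if^{(i)}(x)}{i!}\,\theta^i\Big|
\le|f(x+\theta h)-f(x)|+h^{j-1}\!\int_x^{x+h}|f^{(j)}|\,dy\le2\lambda+\lambda .
\]
All norms on the polynomials in $\theta$ of degree less than $j$ are equivalent, so
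\begin{equation}\label{each}
|f^{(i)}(x)|\le c_j\,\lambda\,h^{-i},\qquad 1\le i\le j,
\end{equation}
the case $i=j$ being the inequality $|f^{(j)}(x)|\le H$.

By Leibniz' rule, $Q_j(f)$ is a linear combination of products
\[
f^{k+1-q}f^{(i_1)}\cdots f^{(i_q)},\qquad 2\le q\le k+1,\quad 1\le i_\nu\le j,\quad \textstyle\sum_\nu i_\nu=j+1 .
\]
By \eqref{each}, the modulus of such a product at $x$ is at most a constant times
\[
A^{k+1-q}\,\frac{\lambda^q}{h^{j+1}}
=A^{k+1-q}\,\lambda^{q-2}\cdot\frac{\lambda}{h}\cdot\frac{\lambda}{h^j}\le A^{k-1}BH. \qedhere
\]
\end{proof}

We turn to the equation. By Theorem A (i), Sobolev's embedding and H\"older's inequality, there is $\Lambda=\Lambda(r;T)$ such that every solution with datum in the ball of radius $r$ satisfies
\begin{equation}\label{Lambda}
\sup_{0\le t\le T}\|u(t)\|_\infty+\int_0^T\|\partial_xu(t)\|_\infty\,dt\le\Lambda .
\end{equation}
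Given $v\ge0$ and a function $\phi\ge0$, we write
\[
I_j[\phi](t)=\int_\R(\partial_x^ju)^2(x,t)\,\phi(x+vt)\,dx .
\]

\begin{lemma}\label{l2}
Let $u\in C([0,T]:H^\infty(\R))$ be a solution of \eqref{gkdv} satisfying \eqref{Lambda}, and let $l\in\Z^+$. Then for every weight $w$ and $j=0,\dots,l$,
\begin{equation}\label{energy}
\frac{d}{dt}I_j[w]+3\,I_{j+1}[w']\le g(t)\,I_j[w]+I_j\big[\,|w'''|+(v+\Lambda^k)\,w'\,\big],
\end{equation}
where $g(t)=c_l\,\Lambda^{k-1}\|\partial_xu(t)\|_\infty$. In particular, $\int_0^Tg\,dt\le c_l\Lambda^k$.
\end{lemma}

\begin{proof}
The function $z=\partial_x^ju$ solves $\partial_tz+\partial_x^3z+u^k\partial_xz+Q_j(u)=0$. Multiply by $2z\,w(x+vt)$ and integrate by parts, using $2z\,\partial_x^3z=\partial_x^3(z^2)-3\partial_x((\partial_xz)^2)$. With $w$ and its derivatives evaluated at $x+vt$, the result is
\begin{align*}
\frac{d}{dt}\int z^2w\,dx+3\int(\partial_xz)^2w'\,dx
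&=\int\big(ku^{k-1}\partial_xu\;z^2-2z\,Q_j(u)\big)\,w\,dx\\
&\quad+\int z^2\big(w'''+(v+u^k)\,w'\big)\,dx .
\end{align*}
By the Cauchy-Schwarz inequality and \eqref{weighted}, the first integral on the right is at most $g(t)\int z^2w\,dx$. In the second we use $|u|\le\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

By translation we may take $x_0=0$. Suppose first that $u_0\in H^\infty(\R)$, so that Lemma \ref{l2} applies.

Fix $\eta\in C_0^\infty(\R)$ supported in $(0,\infty)$, with $0\le\eta\le1$ and $\eta=1$ on $[\epsilon/2,R]$. For $j\ge0$ define
\[
w_j(x)=\int_{-\infty}^x\eta^{2j+2}(y)\,dy,\qquad S_j=I_j[\eta^{2j}],
\]
where $\eta^0\equiv1$. Thus $I_{j+1}[w_j']=S_{j+1}$, and $S_0=\|u_0\|_2^2$ by conservation of the $L^2$ norm. Since
\[
w_j'''=(2j+2)\,\eta^{2j}\big((2j+1)(\eta')^2+\eta\,\eta''\big),
\]
there is $K=K(l;\Lambda;v;\epsilon;R)\ge1$ such that $|w_j'''|+(v+\Lambda^k)w_j'\le K\eta^{2j}$ for $j\le l$. So \eqref{energy} gives
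\begin{equation}\label{chain}
\frac{d}{dt}I_j[w_j]+3S_{j+1}\le g\,I_j[w_j]+KS_j,\qquad j=0,\dots,l .
\end{equation}
Multiply \eqref{chain} by $K^{-j}$ and add. If
\[
E=\sum_{j=0}^lK^{-j}I_j[w_j],\qquad S=\sum_{j=0}^lK^{-j}S_{j+1},
\]
then $\sum_{j=0}^lK^{1-j}S_j\le KS_0+S$, and we obtain
\[
E'+2S\le gE+K\|u_0\|_2^2 .
\]
By Gronwall's lemma,
\begin{equation}\label{gron}
E(t)+2\int_0^tS\,dt'\le e^{c_l\Lambda^k}\big(E(0)+KT\|u_0\|_2^2\big),\qquad 0\le t\le T .
\end{equation}
We have $w_j\ge\epsilon/2$ on $[\epsilon,\infty)$ and $\eta=1$ on $[\epsilon,R]$, so the left side of \eqref{gron} controls both terms on the left of \eqref{reg}. Also, each $w_j$ is bounded and vanishes on $(-\infty,0]$, so
\[
E(0)\le c\,\|u_0\|_{H^l((0,\infty))}^2\le c\,\big(\|u_0\|_2^2+\|\partial_x^lu_0\|_{L^2((0,\infty))}^2\big).
\]
The last step is the standard inequality for intermediate derivatives on a half-line \cite[Theorem 5.2]{AF}. This proves \eqref{reg} for smooth data.

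For a general datum, take $\rho\in C_0^\infty((0,1))$ with $\rho\ge0$ and $\int\rho=1$, and put
\begin{equation}\label{moll}
u_0^\mu(x)=\int_0^1\rho(y)\,u_0(x+\mu y)\,dy,\qquad\mu>0 .
\end{equation}
Then $u_0^\mu\in H^\infty(\R)$, $\|u_0^\mu\|_{H^s}\le\|u_0\|_{H^s}$, and $u_0^\mu\to u_0$ in $H^s(\R)$ as $\mu\to0$. By Theorem A the corresponding solutions $u^\mu$ are smooth on $[0,T]$, satisfy \eqref{Lambda} with the same $\Lambda$, and converge to $u$ in $C([0,T]:L^2(\R))$. The average \eqref{moll} involves only points to the right of $x$, so Minkowski's inequality gives
\[
\|u_0^\mu\|_2\le\|u_0\|_2,\qquad\|\partial_x^lu_0^\mu\|_{L^2((0,\infty))}\le\|\partial_x^lu_0\|_{L^2((0,\infty))} .
\]
Hence the $u^\mu$ satisfy \eqref{reg} with the right side belonging to $u_0$. Their derivatives converge to those of $u$ as distributions, both for each fixed $t$ and in $(x,t)$. The $L^2$ norm on an open set is lower semicontinuous under this convergence, so both terms of \eqref{reg} obey the same bound for $u$. \qed

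\section{Proof of Theorem \ref{t2}}

Again suppose first that $u_0\in H^\infty(\R)$. We use Lemma \ref{l2} with $v=0$ and $l=n$.

The weight $\sigma(x)=e^x/(1+e^x)$ satisfies $\sigma'=\sigma(1-\sigma)\le1/4$ and $\sigma'''=\sigma'(1-6\sigma')$, so $|\sigma'''|\le\sigma'\le\sigma$. If $w$ is any translate of $\sigma$, the right side of \eqref{energy} is therefore at most $(g+1+\Lambda^k)I_j[w]$. Gronwall's lemma gives, for $j=0,\dots,n$,
\begin{equation}\label{trans}
I_j[w](t)+\int_\tau^tI_{j+1}[w']\,dt'\le c\,I_j[w](\tau),\qquad0\le\tau\le t\le T,
\end{equation}
with $c=c(n;\Lambda;T)$. This inequality is linear in $w$ and all its integrands are nonnegative. By Tonelli's theorem it also holds, with values in $[0,\infty]$, when $w$ is one of the superpositions
\[
\omega_p(x)=\int_0^\infty\sigma(x-y)\,\frac{y^{p-1}}{(p-1)!}\,dy,\qquad p\in\Z^+ .
\]
Put $\omega_0=\sigma$ and $\omega_{-1}=\sigma'$, so that $\omega_p(x)=\int_{-\infty}^x\omega_{p-1}\,dy$ for $p\ge0$. In terms of $F_j=I_j[\omega_{n-j}]$, inequality \eqref{trans} reads
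\begin{equation}\label{step}
F_j(t)+\int_\tau^tF_{j+1}\,dt'\le c\,F_j(\tau),\qquad j=0,\dots,n .
\end{equation}
We claim that for $m=0,\dots,n$ and $0<t\le T$,
\begin{equation}\label{claim}
t^mF_m(t)+\int_0^t\tau^mF_{m+1}(\tau)\,d\tau\le c\,F_0(0).
\end{equation}
For $m=0$ this is \eqref{step} with $j=0$ and $\tau=0$. For $m\ge1$, multiply \eqref{step} with $j=m$ by $m\tau^{m-1}$ and integrate over $0<\tau<t$. The left side becomes that of \eqref{claim}. The right side becomes $cm\int_0^t\tau^{m-1}F_m(\tau)\,d\tau$, which is bounded by the case $m-1$ of \eqref{claim}.

Integrating the inequalities $\frac12\min\{e^x,1\}\le\sigma(x)\le\min\{e^x,1\}$ $p$ times from $-\infty$, we find for $p\ge0$ that
\[
\omega_p\le c_p(1+x_+)^p\;\text{ on }\R,\qquad(1+x_+)^p\le c_{p,a}\,\omega_p\;\text{ on }[a,\infty).
\]
Moreover, every $\omega_p$ with $p\ge-1$ has a positive minimum on $[a,b]$. So \eqref{claim} implies \eqref{dec} for smooth data.

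For a general datum we use \eqref{moll} again. Since $(1+x_+)^n$ is nondecreasing, Minkowski's inequality gives
\[
\int(u_0^\mu)^2(1+x_+)^n\,dx\le\int u_0^2\,(1+x_+)^n\,dx,
\]
and we let $\mu\to0$ exactly as at the end of Section 3. \qed

\end{document}
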